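# A short proof of the classification of record-dependent measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random order on $\mathbb N$ is record-dependent if its restriction to each set $\{1,\dots,n\}$ is a random permutation that is uniform given its set of records. Gnedin and Gorin classified the extreme laws of such orders by computing a Martin boundary and proving laws of large numbers. We give a direct proof, based on the fact that the integers with finitely many predecessors form an exchangeable random set. We also determine the topology of the set of extreme laws, whose original description needs a correction.

## 1. Introduction

Write a permutation $\sigma$ of $[n]=\{1,\dots,n\}$ as the word $\sigma(1)\dots\sigma(n)$. Let $R(\sigma)$ be its set of *records*, the positions at which a letter exceeds all letters to its left. A distribution on the symmetric group $\mathfrak S_n$ is *record-dependent* (RD) if permutations with equal record sets are equally likely. A random total order on $\mathbb N$ lists every $[n]$ as a random permutation, and its law is an *RD-measure* if all these permutations have RD distributions.

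Gnedin and Gorin [5, Theorem 3.3] showed that the extreme RD-measures are the law of the exchangeable order and a family indexed by a set $\alpha\subset\mathbb N$ with $\sum_{a\in\alpha}1/a<\infty$ and a number $p\in(0,1]$. Their proof, the only one we know of, has three stages. Extreme measures are approximated by finite ones on a branching graph. The possible limits are found by comparing two sampling algorithms. These limits are then separated by a law of large numbers, obtained through stochastic domination and a large deviation bound.

The proof given here (of Theorem 3.3 below) needs none of these stages, because both parameters can be read off the infinite order. Call the set of letters with finitely many predecessors the *head*. All records occur in the head, and an RD-measure is invariant under relabellings that keep the records in place. Relabellings that are increasing on the head show that the head is an exchangeable set; its density is $p$. Rearrangements of the first few letters show that the head is ordered uniformly given its records, which encode $\alpha$. This exhibits every RD-measure as a unique mixture of the listed ones, without Choquet theory.

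Apart from the Borel–Cantelli lemma and the strong law for coin tossing, the only result we import is the binary case of de Finetti's theorem [1].

> If $\xi_1,\xi_2,\dots$ is an exchangeable $0$–$1$ sequence, then $\bar\xi=\lim n^{-1}(\xi_1+\dots+\xi_n)$ exists almost surely, and $(\xi_1,\dots,\xi_n)$ equals any given string with $m$ ones with probability $E[\bar\xi^{\,m}(1-\bar\xi)^{n-m}]$.

There are precedents for this approach. Pitman [9] classified partially exchangeable partitions by exploiting the exchangeability of the elements that do not start a block; see [4] for a comparison with the boundary method. Jacka and Warren [7] classified random orders with a different relabelling symmetry. Invariance under rearranging an initial segment is the subject of Brightwell and Luczak [3]. From [5] we take the construction of the measures, the expectation bound in Lemma 3.1, and the observation that small letters in non-record positions may be exchanged. Everything we use from [5] is proved again here.

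The theorem in [5] also describes the topology of the set of extreme measures. As worded there, that description is not correct (see the Remark in Section 3). The right topology has the form found by Goodman and Kerov [6] for the boundary of the Young–Fibonacci lattice, whose points were shown to be extreme by Bochkov and Evtushevsky [2]. We prove the theorem with this topology. Section 6, which is not needed for the proof, recovers two further results of [5].

## 2. Records and relabelling of orders on $\mathbb N$

Let $\mathcal O$ be the compact space of total orders on $\mathbb N$. For an order or a word $X$, let $\pi_n(X)$ be the word obtained by deleting the letters greater than $n$. For $O\in\mathcal O$ we write $\sigma_n=\pi_n(O)$, and for a probability measure $P$ on $\mathcal O$ we write $P_n(\sigma)=P(\sigma_n=\sigma)$. Weak convergence of measures means convergence of all the numbers $P_n(\sigma)$. The convex set of RD-measures is denoted $\mathcal M_R(\mathcal O)$.

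For a word $u$ with distinct letters, let $u|_m\in\mathfrak S_m$ be the *pattern* of its first $m$ letters, obtained by renumbering them increasingly by $[m]$. Thus $R(u|_m)=R(u)\cap[m]$. The set $\mathfrak S_0$ consists of the empty word.

The *head* $H=H(O)$ is the set of letters with finitely many predecessors in $O$. It is an initial segment of $O$, and listing it in order gives a word $w=w_1w_2\dots$, possibly finite or empty. We say that $O$ *begins with* $u$ if $w$ does. A letter that exceeds all its predecessors must belong to $H$, so we define $R(O)=R(w)$.

A permutation $g\in\mathfrak S_k$ acts on orders and words by replacing each letter $i\le k$ with $g(i)$. Let $J_k(X)$ be the number of letters of $[k]$ that are not preceded in $X$ by any letter greater than $k$. These letters occupy the first $J_k(X)$ positions of $X$.

**Lemma 2.1.** *Let $X\in\mathcal O$, or $X\in\mathfrak S_n$ with $n\ge k$. Put $\sigma=\pi_k(X)$ and $j=J_k(X)$. Then for $g\in\mathfrak S_k$,*
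$$R(gX)=R(X)\iff R(g\sigma)\cap[j]=R(\sigma)\cap[j].$$

*Proof.* A letter greater than $k$ keeps its place under $g$, and is a record in $gX$ exactly when it is one in $X$. A letter of $[k]$ preceded by a letter greater than $k$ is not a record, before or after relabelling. The remaining letters fill the first $j$ positions, where $X$ agrees with $\sigma$ and $gX$ agrees with $g\sigma$. ∎

Part (b) of the next lemma is a concrete form of the standard invariance property of central measures [8].

**Lemma 2.2.**

(a) *For $k\le n$, the image under $\pi_k$ of an RD distribution on $\mathfrak S_n$ is RD.*

(b) *Let $P\in\mathcal M_R(\mathcal O)$ and $g\in\mathfrak S_k$. If $A\subset\mathcal O$ is a Borel set on which $R(gO)=R(O)$, then $P(gA)=P(A)$.*

*Proof.* (a) Let $\sigma,\sigma'\in\mathfrak S_k$ have the same records. Then $\sigma'\sigma^{-1}$ maps the extensions of $\sigma$ in $\mathfrak S_n$ bijectively onto those of $\sigma'$. It preserves their record sets by Lemma 2.1.

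(b) As $n$ grows, $J_k(\sigma_n)$ is nonincreasing and eventually equals $J_k(O)$. By Lemma 2.1, the sets
$$D_n=\{O:R(g\sigma_n)=R(\sigma_n)\},\qquad n\ge k,$$
therefore increase to $D=\{O:R(gO)=R(O)\}$. A cylinder $\{\sigma_N=\sigma\}\subset D_n$ with $N\ge n$ lies in $D_N$, so $P_N(g\sigma)=P_N(\sigma)$. Hence the measures $P$ and $A\mapsto P(gA)$ agree on the Borel subsets of every $D_n$, and so on those of $D$. ∎

## 3. The measures $P^\omega$ and the main theorem

The *ranks* of a word $u$ are the numbers $r_i=u|_i(i)\in[i]$. Position $i$ is a record exactly when $r_i=i$. Every sequence with $r_i\in[i]$ determines permutations $\eta_m\in\mathfrak S_m$ with ranks $r_1,\dots,r_m$, and $\eta_n|_m=\eta_m$ for $n\ge m$.

For $\alpha\subset\mathbb N$, let $Q^\alpha$ be the law of independent ranks such that $r_{a+1}$ is uniform on $[a]$ for $a\in\alpha$, and $r_i=i$ at all other positions. Under $Q^\alpha$ the law $U^\alpha_m$ of $\eta_m$ is uniform on the permutations whose set of non-records is $(\alpha+1)\cap[m]$. Call $\alpha$ *summable* if $\sum_{a\in\alpha}1/a<\infty$. Finite sets and the empty set are included.

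**Lemma 3.1.** *If $\alpha$ is summable, then $Q^\alpha$-almost surely $(r_i)$ is the rank sequence of a unique bijection $h:\mathbb N\to\mathbb N$. Otherwise, almost surely it is not the rank sequence of any bijection.*

*Proof.* For $j\ge i$ we have $\eta_{j+1}(i)=\eta_j(i)+\mathbf 1(r_{j+1}\le\eta_j(i))$. So the step from $j$ to $j+1$ multiplies $E\,\eta_j(i)$ by $1+1/j$ if $j\in\alpha$, and changes nothing otherwise. For summable $\alpha$, the increasing limits $h(i)=\lim_j\eta_j(i)$ are thus finite almost surely. The word $h$ satisfies $h|_m=\eta_m$ for all $m$. It has exactly $h(i)$ letters not exceeding $h(i)$, so it omits no letter. Uniqueness holds because every bijection satisfies $h(i)=\lim_j h|_j(i)$.

If $\alpha$ is not summable, then $r_i=1$ infinitely often by the Borel–Cantelli lemma. But a bijection $h$ has $r_i>1$ for all $i>h^{-1}(1)$. ∎

Let $P^*$ be the measure for which every $\sigma_n$ is uniform. Under $P^*$ the position of a fixed letter in $\sigma_n$ is uniform on $[n]$, so the head is almost surely empty.

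For summable $\alpha$, let $P^{(\alpha,1)}$ be the law of the order $h(1),h(2),\dots$. For $0<p<1$, put each letter independently into a set $N_1$ with probability $p$, and into $N_2$ otherwise. Identify each of the two sets with $\mathbb N$ increasingly. Order them independently by $P^{(\alpha,1)}$ and $P^*$ respectively, and place $N_1$ before $N_2$. The law of this order is $P^{(\alpha,p)}$. When $p=1$ we set $N_1=\mathbb N$.

Splitting according to $m=|N_1\cap[n]|$ gives
$$P^{(\alpha,p)}_n(\sigma)=\sum_{m=0}^n\frac{p^m(1-p)^{n-m}}{(n-m)!}\,P^{(\alpha,1)}_m(\sigma|_m).\tag{1}$$
At $p=0$ the right-hand side equals $1/n!=P_n^*(\sigma)$.

Let $\Omega$ consist of the point $*$ and all pairs $(\alpha,p)$ with $\alpha$ summable and $0<p\le1$.

**Lemma 3.2.** *Every $P^\omega$, $\omega\in\Omega$, is an RD-measure.*

*Proof.* The law $U_n^\alpha$ of $h|_n$ is RD, hence so is the law of $\pi_m(h|_n)$ by Lemma 2.2(a). For all large $n$ we have $\pi_m(h|_n)=\pi_m(h)$, so $P_m^{(\alpha,1)}$ is RD. Now (1) depends only on the sets $R(\sigma|_m)=R(\sigma)\cap[m]$. The case of $P^*$ is clear. ∎

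To define the topology of $\Omega$, put
$$q(\alpha,p)=p\prod_{a\in\alpha}\frac a{a+1},\qquad q(*)=0.$$
A sequence $\omega_n$ converges to $*$ if $q(\omega_n)\to0$. It converges to $(\alpha,p)$ if $q(\omega_n)\to q(\alpha,p)$ and its sets $\alpha^{(n)}$ converge to $\alpha$ in the product space $2^{\mathbb N}$. This is the topology induced by the embedding $\omega\mapsto(q,\,q\mathbf 1(1\in\alpha),\,q\mathbf 1(2\in\alpha),\dots)$ into $[0,1]^\infty$.

**Theorem 3.3.**

(i) *The measures $P^\omega$, $\omega\in\Omega$, are distinct and are exactly the extreme points of $\mathcal M_R(\mathcal O)$. Every $P\in\mathcal M_R(\mathcal O)$ equals $\int_\Omega P^\omega\mu(d\omega)$ for a unique probability measure $\mu$.*

(ii) *The space $\Omega$ is compact, and $\omega\mapsto P^\omega$ is a homeomorphism onto the set of extreme points with the weak topology.*

Part (i) is proved in Section 4 and part (ii) in Section 5.

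**Remark.** In [5], convergence in $\Omega$ is described with $p$ in place of $q$. With that wording (ii) is false. Under $P^{([n],1)}$ the order begins with $n+1$, followed by a uniform permutation of $[n]$. Hence $P^{([n],1)}\to P^*$, although $p=1$ throughout. The two descriptions agree on any family of parameters over which $\sum_{a\in\alpha}1/a$ converges uniformly, in particular when $\alpha$ is fixed.

## 4. The integral representation

We first attach parameters to an individual order $O$. Let $\hat h$ be the word $w$ with its letters renumbered increasingly by $1,2,\dots$, so that $R(O)=R(\hat h)$. Put
$$\hat p=\limsup_{n\to\infty}\frac{|H\cap[n]|}{n}.$$
If $\hat p=0$, set $\hat\omega=*$. If $\hat p>0$, then $\hat h$ is a bijection of $\mathbb N$, and we set
$$\hat\alpha=\{a\in\mathbb N:a+1\notin R(O)\},\qquad\hat\omega=(\hat\alpha,\hat p).$$
Under $P^{(\alpha,p)}$ we have $H=N_1$ and $\hat h=h$, while under $P^*$ the head is empty. By the strong law for coin tossing,
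$$P^\omega(\hat\omega=\omega)=1\qquad\text{for every }\omega\in\Omega.\tag{2}$$

In the next two propositions $P$ is an arbitrary RD-measure, and $E$ is the corresponding expectation.

**Proposition 4.1.** *For $\sigma\in\mathfrak S_n$,*
$$P_n(\sigma)=\sum_{m=0}^n\frac1{(n-m)!}\,E\big[\hat p^{\,m}(1-\hat p)^{n-m};\ \pi_m(\hat h)=\sigma|_m\big].\tag{3}$$

*Proof.* Let $C(\sigma,m)=\{\sigma_n=\sigma,\ |H\cap[n]|=m\}$. Since $H$ is an initial segment, on this event $H\cap[n]=\{\sigma(1),\dots,\sigma(m)\}$ and $\pi_m(\hat h)=\sigma|_m$.

Let $F$ be an event determined by $\hat h$, and suppose that $\sigma'|_m=\sigma|_m$. For $O\in C(\sigma,m)$ the relabelling $g=\sigma'\sigma^{-1}$ is increasing on $H$, so it changes neither $\hat h$ nor $R(O)$. It maps $C(\sigma,m)\cap F$ onto $C(\sigma',m)\cap F$. By Lemma 2.2(b),
$$P(C(\sigma,m)\cap F)\ \text{ depends on $\sigma$ only through }\sigma|_m.\tag{4}$$

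Fix $S\subset[n]$ with $|S|=m$. Among the permutations whose first $m$ letters form the set $S$, each pattern $\sigma|_m$ occurs $(n-m)!$ times. Summing (4) over these permutations shows that $P(\{H\cap[n]=S\}\cap F)$ depends on $S$ only through $m$. So if $P(F)>0$, the indicators $\mathbf 1(i\in H)$ are exchangeable under $P(\,\cdot\mid F)$. De Finetti's theorem gives
$$P(\{H\cap[n]=S\}\cap F)=E\big[\hat p^{\,m}(1-\hat p)^{n-m};\ F\big],$$
and this is trivially true if $P(F)=0$.

Take $S=\{\sigma(1),\dots,\sigma(m)\}$ and $F=\{\pi_m(\hat h)=\sigma|_m\}$. The event on the left is then the disjoint union of the $(n-m)!$ events $C(\sigma',m)$ in which $\sigma'$ begins with $\sigma(1)\dots\sigma(m)$. These are equiprobable by (4). Thus $P(C(\sigma,m))$ is the $m$th term of (3), and it remains to sum over $m$. ∎

**Proposition 4.2.** *Almost surely $\hat\omega\in\Omega$. Given $\hat\omega=(\alpha,p)$, the order $\hat h(1),\hat h(2),\dots$ has law $P^{(\alpha,1)}$.*

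*Proof.* Let $G\subset\{\hat p>0\}$ be an event determined by $\hat\omega$, and let $\eta,\eta'\in\mathfrak S_m$ have the same records. For a word $u$ of $m$ letters with pattern $\eta$, let $u'$ be its rearrangement with pattern $\eta'$. If $O$ begins with $u$, replacing $u$ by $u'$ is a relabelling. It leaves every later letter with the same set of predecessors, so it preserves $H$ and $R(O)$, and therefore $\hat\omega$. By Lemma 2.2(b),
$$P(G,\ O\text{ begins with }u)=P(G,\ O\text{ begins with }u').$$
Summing over $u$ gives $P(G,\ \hat h|_m=\eta)=P(G,\ \hat h|_m=\eta')$.

The records of $\hat h|_m$ are determined by $\hat\alpha$. Hence, for almost every value $(\alpha,p)$ of $\hat\omega$, the conditional law of $\hat h|_m$ is $U_m^\alpha$ for every $m$. In other words, the ranks of $\hat h$ have conditional law $Q^\alpha$. Since $\hat h$ is a bijection, Lemma 3.1 shows that $\alpha$ is summable and that the conditional law of the order is $P^{(\alpha,1)}$. ∎

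*Proof of Theorem 3.3(i).* Condition on $\hat\omega$ in (3) and apply Proposition 4.2. Comparison with (1) gives $P_n(\sigma)=E\,P_n^{\hat\omega}(\sigma)$. Thus $P=\int P^\omega\mu(d\omega)$, where $\mu$ is the law of $\hat\omega$.

Conversely, every such mixture is an RD-measure by Lemma 3.2, and by (2) its mixing measure is the law of $\hat\omega$. So $\mu\mapsto\int P^\omega\mu(d\omega)$ is an affine bijection from the probability measures on $\Omega$ onto $\mathcal M_R(\mathcal O)$. The extreme points of the first set are the point masses. ∎

## 5. The topology of the set of extreme measures

We check continuity first on a class of events whose probabilities are explicit products.

**Lemma 5.1.** *For each $\eta\in\mathfrak S_m$, the function $f_\eta(\omega)=P^\omega(O\text{ begins with }\eta)$ is continuous on $\Omega$.*

*Proof.* For $m=0$ the function is constant, so let $m\ge1$. Then $f_\eta(*)=0$. Under $P^{(\alpha,p)}$, the order begins with $\eta$ exactly when $[m]\subset N_1$, $h|_m=\eta$, and $r_i>m$ for all $i>m$. By independence,
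$$f_\eta(\alpha,p)=p^m\,U_m^\alpha(\eta)\prod_{a\in\alpha,\ a\ge m}\Big(1-\frac ma\Big)=q^m\,U^\alpha_m(\eta)\prod_{a\in\alpha}c(a),$$
where
$$c(a)=\Big(1+\frac1a\Big)^m\Big(1-\frac ma\,\mathbf 1(a\ge m)\Big)=1+O(a^{-2}).$$
The last product therefore converges uniformly over all $\alpha\subset\mathbb N$, and $U_m^\alpha$ depends only on $\alpha\cap[m-1]$. So $f_\eta$ is $q^m$ times a bounded continuous function of $\alpha\in2^{\mathbb N}$. ∎

*Proof of Theorem 3.3(ii).* Fix $n$, and let $B(\sigma,m)=\{\sigma_n=\sigma,\ J_n(O)=m\}$ for $\sigma\in\mathfrak S_n$ and $0\le m\le n$. If $\sigma'|_m=\sigma|_m$, then $\sigma'\sigma^{-1}$ maps $B(\sigma,m)$ onto $B(\sigma',m)$, and it preserves records by Lemma 2.1. By Lemma 2.2(b) we may write $P^\omega(B(\sigma,m))=b_{\sigma|_m}(\omega)$.

An order begins with $\eta\in\mathfrak S_m$ exactly when $\sigma_n$ begins with $\eta$ and $J_n(O)\ge m$. Hence
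$$f_\eta=(n-m)!\,b_\eta+\sum_{j=m+1}^n\ \sum_{\sigma\text{ begins with }\eta}b_{\sigma|_j}.$$
By Lemma 5.1 and downward induction on $m$, every $b_\eta$ is continuous. So is $P_n^\omega(\sigma)=\sum_m b_{\sigma|_m}(\omega)$, and thus $\omega\mapsto P^\omega$ is continuous.

Next, consider the pairs $(\alpha,q)\in2^{\mathbb N}\times[0,1]$ such that
$$q\le\prod_{a\in\alpha\cap[k]}\frac a{a+1}\qquad\text{for all }k.$$
They form a closed, hence compact, set. Those with $q>0$ correspond bijectively to the points $(\alpha,p)$ of $\Omega$. Sending the others to $*$ gives a continuous map onto $\Omega$, so $\Omega$ is compact. Finally, a continuous injection of a compact space into a Hausdorff space is a homeomorphism onto its image. ∎

## 6. Two consequences

**The Martin boundary.** The uniform distribution on the permutations of $[n]$ with record set $\rho$ is $P_n^{(\alpha,1)}$, where $\alpha=\{a<n:a+1\notin\rho\}$. By Theorem 3.3(ii), a sequence of such distributions with $n\to\infty$ has convergent projections to every $\mathfrak S_k$ exactly when the points $(\alpha,1)$ converge in $\Omega$. In particular, every limit is some $P^\omega$, as in [5, Theorem 5.1].

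**The laws of large numbers.** The following is [5, Proposition 3.5].

**Proposition 6.1.** *Under $P^{(\alpha,p)}$, almost surely, for each $m$ the set of non-records of $\sigma_n$ in $[m]$ equals $(\alpha+1)\cap[m]$ for all large $n$. Moreover, $\liminf_n\sigma_n^{-1}(n)/n=p$ almost surely.*

*Proof.* The first claim holds because $\sigma_n$ eventually begins with $w_1\dots w_m$.

For the second, let $M_m=\max_{i\le m}h(i)$ and $\Pi_m=\prod_{a\in\alpha,\,a\ge m}(1+1/a)$, so that $\Pi_m\to1$. The variables $X_j=\max_{i\le m}\eta_j(i)$, $j\ge m$, increase from $m$ to $M_m$. The step from $j$ to $j+1$ adds one with probability $X_j/j$ if $j\in\alpha$, and adds nothing otherwise. Hence
$$EM_m=m\Pi_m,\qquad E[M_m(M_m+1)]=m(m+1)\prod_{a\in\alpha,\,a\ge m}\Big(1+\frac2a\Big)\le m(m+1)\Pi_m^2,$$
and $\operatorname{Var}M_m\le m\Pi_m^2$. Chebyshev's inequality and the Borel–Cantelli lemma give $M_m/m\to1$ almost surely along the squares. By monotonicity the same holds along all $m$.

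It follows that $\max(w_1,\dots,w_m)$, which is the $M_m$th smallest element of $N_1$, is asymptotic to $m/p$. Whenever $n$ exceeds this maximum, $\sigma_n^{-1}(n)>m$. So the lower limit is at least $p$, which settles the case $p=1$.

If $p<1$, then $N_2$ has no first element in $O$. Therefore infinitely many $n\in N_2$ precede all smaller letters of $N_2$. For these, $\sigma_n^{-1}(n)=|N_1\cap[n]|+1\sim pn$. ∎

## References

1. D. Aldous, Exchangeability and related topics, in *École d'Été de Probabilités de Saint-Flour XIII*, Lecture Notes in Math. 1117, Springer, 1985.
2. I. Bochkov and V. Evtushevsky, Ergodicity of the Martin boundary of the Young–Fibonacci graph, *Funct. Anal. Appl.* 60 (2026), 209–227.
3. G. Brightwell and M. Luczak, Order-invariant measures on fixed causal sets, *Combin. Probab. Comput.* 21 (2012), 330–357.
4. A. Gnedin, Symmetries of random partitions, arXiv:2606.22533.
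5. A. Gnedin and V. Gorin, Record-dependent measures on the symmetric groups, *Random Structures Algorithms* 46 (2015), 688–706. Numbering and wording refer to arXiv:1202.3680, version dated 25 September 2013.
6. F. M. Goodman and S. V. Kerov, The Martin boundary of the Young–Fibonacci lattice, *J. Algebraic Combin.* 11 (2000), 17–48.
7. S. Jacka and J. Warren, Random orderings of the integers and card shuffling, *Stochastic Process. Appl.* 117 (2007), 708–719.
8. S. V. Kerov, *Asymptotic Representation Theory of the Symmetric Group and its Applications in Analysis*, Amer. Math. Soc., 2003.
9. J. Pitman, Exchangeable and partially exchangeable random partitions, *Probab. Theory Related Fields* 102 (1995), 145–158.
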